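\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
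\newcommand{\DD}{\mathbf D}
\newcommand{\te}{\tilde e}
\newcommand{\tp}{\tilde\psi}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf CURVED SUPERSPACES vs.\\[6pt]
CURVED SUPER HARISH-CHANDRA PAIRS:\\[6pt]
THE RHEONOMY EQUIVALENCE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lie supergroups are equivalent to super Harish-Chandra pairs. We extend this equivalence to curved geometries, that is, to supermanifolds with a Cartan connection whose structure functions obey prescribed identities. The quasi-inverse functor is given by a single exponential.

For any supertranslation algebra, any reductive structure group and any graded linear curvature constraints, we then prove that curved superspaces are equivalent to the solutions of a finite, explicit system of polynomial differential equations on the body. A linear algebra criterion tells at which degree this system stops producing new equations. These results turn the rheonomy principle of supergravity into a theorem, valid globally and to all orders in the odd coordinates. As an application, we construct the $11|32$-dimensional superspace of every solution of eleven-dimensional supergravity, without computer algebra and without assuming that the fermionic theory is consistent.
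\end{abstract}

\tableofcontents

\section{Introduction}

Supergeometry is most effective when a super object can be traded for classical data. The model result concerns a Lie supergroup $G$, which is equivalent to the \emph{super Harish-Chandra pair} made of its underlying Lie group $G_0$ and its Lie superalgebra $\fg$. This is due to Kostant \cite{Kos} and Koszul \cite{Kz1}, and to Vishnyakova \cite{Vi} in the holomorphic case. Gavarini \cite{Ga} derived it from a \emph{global splitting} $G_0\times\Pi\fg_1\cong G$, $(g,\theta)\mapsto g\exp\theta$, and built the quasi-inverse functor in this form.

A Lie supergroup carries a coframe with constant structure functions. The superspaces of supergravity, for which much of the theory was developed, are curved: their structure functions vary, subject to certain constraints. What replaces the super Harish-Chandra pair for such a space? Exactly which data on an ordinary manifold come from one?

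Uniqueness is the easier half of this question, because the constraints give a recursion in the odd coordinates $\theta$. Existence is harder. The recursion uses only part of the constraints, and the others may impose a new condition on the body at each order in $\theta$; in eleven dimensions there are $32$ such orders. The usual practice is to solve the Bianchi identities in the first few orders, read off field equations, and take these to be all the conditions. This is the \emph{rheonomy principle} of Castellani, D'Auria and Fr\'e \cite[\S III.3.3]{CDF}.

Earlier results concern either single theories or formal neighbourhoods of flat space. Harnad and Shnider \cite{HS} proved the analogous equivalence for ten-dimensional Yang--Mills theory on flat superspace. In eleven dimensions, the constraints were shown to imply the field equations in \cite{CF,BH,Ho}, and the recursion was worked out by Tsimpis \cite{Ts}. For three-dimensional supergravity, \cite{EHN} sketches the uniqueness half. Spinorial cohomology and the pure spinor formalism \cite{CNT,EHSW,HRSW} describe fields and equations by Koszul homology, linearly or perturbatively around flat superspace.

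In this paper I answer the question in general, in three steps. The first is the curved form of the Kostant--Koszul theorem (Theorem \ref{thm:equiv}): \emph{for any system of identities on the structure functions, restriction to the body is an equivalence between curved superspaces and curved super Harish-Chandra pairs.} The same construction gives a superspace formulation of any field theory whose local supersymmetry closes on shell in the standard form (Corollary \ref{cor:completion}).

A curved pair may involve infinitely many functions, and the second step makes it finite (Theorem \ref{thm:comp}): \emph{for any supertranslation algebra and any graded linear constraints on the curvature, superspaces are equivalent to solutions of a finite system of polynomial differential equations on the body.} The fields and the equations take values in the kernel and the cokernel of one explicit linear map. If only the Levi form of the odd distribution is prescribed, the equations lie in the Koszul homology that the pure spinor formalism predicts (Corollary \ref{cor:tor}).

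The third step says when the usual practice is justified (Theorem \ref{thm:stop}): \emph{if the fields have degree at most $m$, and the equations of some degree $n\ge m+2$ have no prolongation, then the equations of degree at most $n$ imply all the others.}

Two comments are needed on what is new.

\emph{(a)} I know no earlier proof of these three theorems, but several ingredients are classical. Encoding structure equations by an algebroid goes back to Cartan (see \cite{FSt,So}). The radial gauge is that of \cite{Kz2,Ts}. The use of total forms follows \cite{BB,Br}. The idea of keeping the target of an AKSZ model fixed while enlarging its source to superspace appears, for instance, in \cite{GM}.

\emph{(b)} The eleven-dimensional equivalence (Theorem \ref{thm:11}) is not a new statement. It is stated in \cite[Cor.~3.12]{GSS}, where the passage from the body to superspace appeals to the recursion of \cite{Ts}. My contribution there is a complete existence proof that uses only identities of the bosonic theory.

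Section \ref{sec:prelim} fixes the language, and Section \ref{sec:phi} defines the restriction functor. Section \ref{sec:split} proves the global splitting, and Section \ref{sec:psi} the equivalence. Section \ref{sec:constr} contains the two finiteness theorems. Section \ref{sec:11} deals with eleven dimensions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is $\mathbb R$ or $\C$. All arguments apply equally to smooth, real analytic and holomorphic supermanifolds.

\subsection{Supermanifolds over a Weil superalgebra}

A \emph{Weil superalgebra} $A$ is a finite-dimensional commutative superalgebra that is the direct sum of $\K$ and a nilpotent ideal. A \emph{supermanifold over $A$} is locally an open part of $\K^{p|q}$ with its structure sheaf tensored by $A$. Morphisms, vector fields and forms are $A$-linear. Fermionic fields take their coefficients from the odd part of $A$.

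A \emph{body} of a supermanifold $M$ of dimension $p|q$ is a closed subsupermanifold $M_0$ over $A$, of dimension $p|0$, with the same points as $M$. For $A=\K$ there is exactly one. In general, bodies exist locally and are not unique. We call $M$ \emph{marked} when a body has been chosen.

We write $\Omega(M)$ for the algebra of forms. Signs always follow the total parity, which is the degree plus the parity. Thus $d$ is odd, and $d\theta$ is even for an odd function $\theta$. A \emph{dga} is a non-negatively graded differential algebra that is commutative for this rule. If $H$ is a Lie group with Lie algebra $\fh$, an \emph{$H$-dga} is a dga with an action of $H$ and contractions $\iota_X$, $X\in\fh$, satisfying Cartan's formulas.

\subsection{Soft Lie superalgebras}

Let $\fg$ be a finite-dimensional $H$-supermodule with $\fh\subseteq\fg_0$, and put $S=\fg_1$. Let $\zeta$ denote linear coordinates on $\Pi\fg$, placed in degree $1$.

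\begin{definition}
A \emph{soft Lie superalgebra} consists of a commutative superalgebra $R$, which is a union of finite-dimensional $H$-modules, and a differential $Q$ that makes $\cC=R[\zeta]$ an $H$-dga. Here $R$ has degree $0$ and $\iota_X\zeta=X$.
\end{definition}

Thus $Qf=\zeta^jD_jf$ for $f\in R$, and $Q\zeta=c(\zeta,\zeta)$, where the \emph{structure functions} $c$ lie in $R$. The equation $Q^2=0$ expresses the commutation relations of the $D_j$ and the Jacobi identity.

\begin{examples}
\emph{(a)} If $R=\K$ and $\fh=\fg_0$, this is a super Harish-Chandra pair, and $\cC$ is the Chevalley--Eilenberg algebra of $\fg$.

\emph{(b)} There is a universal $R$, generated by the structure functions and their iterated derivatives subject to $Q^2=0$. Any $H$-invariant system of polynomial identities among these, closed under the $D_j$, defines a quotient of it.
\end{examples}

\section{From curved superspaces to curved super Harish-Chandra pairs}\label{sec:phi}

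We now fix a soft Lie superalgebra $\cC$ and a Weil superalgebra $A$, and introduce the two categories to be compared.

\subsection{The two notions and the functor $\Phi$}

A \emph{Cartan connection} on a principal $H$-bundle $P\to M$ is an equivariant, parity-preserving, $\fg$-valued absolute parallelism $\omega$ with $\iota_X\omega=X$ for $X\in\fh$.

\begin{definition}
\emph{(a)} A \emph{curved superspace} of type $\cC$ is a principal $H$-bundle $P\to M$ over $A$, with a morphism of $H$-dga's $\alpha:\cC\to\Omega(P)$ such that $\omega=\alpha(\zeta)$ is a Cartan connection.

\emph{(b)} A \emph{curved super Harish-Chandra pair} (or \emph{curved pair}) of type $\cC$ is a principal $H$-bundle $P_0\to M_0$ over $A$, with $M_0$ of odd dimension $0$, and a morphism of $H$-dga's $\alpha_0:\cC\to\Omega(P_0)$ such that the $\fg_0$-component of $\alpha_0(\zeta)$ is an absolute parallelism.

Morphisms are equivariant local isomorphisms preserving $\alpha$, respectively $\alpha_0$. Morphisms of marked superspaces also preserve the bodies.
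\end{definition}

The $S$-component of $\alpha_0(\zeta)$ is the \emph{gravitino}. For $A=\K$ it vanishes, and a curved pair is a classical object: an ordinary Cartan connection, together with functions indexed by $R$ that satisfy differential equations.

Given a marked superspace, let $P_0$ be the restriction of $P$ to the body. At each point the tangent space of $P_0$ is the even part of that of $P$. Hence pulling back $\alpha$ gives a curved pair. This defines a functor $\Phi$.

\section{Interlude: the global splitting}\label{sec:split}

The results of this section hold for every Cartan connection, whatever its structure functions.

\subsection{The radial gauge}

Let $\theta^1,\dots,\theta^q$ be linear coordinates on $\Pi S$, and let $Z=\theta^i\partial/\partial\theta^i$. Let $H$ act diagonally on $P_0\times\Pi S$. A Cartan connection on this bundle is \emph{radial} if $\iota_Z\omega=\theta$. This means that the contraction has $S$-component $\theta$ and $\fg_0$-component zero.

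\begin{theorem}\label{thm:split}
Let $\omega$ be a Cartan connection on $P\to M$, with $M$ marked. There is a unique isomorphism $\chi:P_0\times\Pi S\to P$ that is the identity on $P_0$ and makes $\chi^*\omega$ radial. It is $H$-equivariant.
\end{theorem}

\begin{proof}
Let $D_i$ be the odd vector fields of the frame dual to $\omega$. On $P\times\Pi S$ the even vector field $Y=\theta^iD_i$ satisfies $\iota_Y\omega=\theta$, and $Y^{q+1}=0$. Define
\begin{equation}\label{eq:chi}
\chi^*u=\big(\exp(Y)\,u\big)\big|_{P_0}
\end{equation}
for functions $u$ on $P$. This morphism is the identity on $P_0$ and has invertible differential at every point. So it is an isomorphism.

Since $Y$ is homogeneous of degree one in $\theta$, we have $Z\chi^*u=\chi^*(Yu)$, with $\chi^*$ extended linearly over the $\theta^i$. As $\omega$ is a parallelism, this relation is equivalent to $\iota_Z\chi^*\omega=\theta$. The relation also determines each Taylor coefficient of $\chi^*u$ from the previous ones. This proves uniqueness, and equivariance follows.
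\end{proof}

In this splitting the other bodies of $M$ are exactly the graphs $\theta=\epsilon$, where $\epsilon$ is a section of $P_0\times_HS$ with odd coefficients. Indeed, the projection of a body to $M_0$ is an isomorphism modulo nilpotents, hence an isomorphism.

\section{From curved pairs to curved superspaces}\label{sec:psi}

Here we construct a functor $\Psi$ in the opposite direction and prove that it is quasi-inverse to $\Phi$.

\subsection{The exponential construction}

Let $(\cA,D)$ be a dga with even derivations $\iota_1,\dots,\iota_q$ of degree $-1$. On $\cA\otimes\Omega(\Pi S)$, write $D$ again for the total differential, and set
\[
\iota=\theta^i\iota_i,\qquad \nu=\iota D+D\iota .
\]
The \emph{weight} of a monomial is its number of factors $\theta$ and $d\theta$. For a morphism $\alpha$ defined on $\cA$, we write $\tilde\alpha$ for its $\Omega(\Pi S)$-linear extension.

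\begin{proposition}\label{prop:exp}
Let $\alpha_0:\cA\to\Omega(N)$ be a morphism of dga's, where $N$ is a supermanifold over $A$. Put
\[
\alpha=(\alpha_0\otimes1)\circ\exp\nu:\ \cA\longrightarrow\Omega(N\times\Pi S).
\]

\emph{(a)} The map $\alpha$ is a morphism of dga's and restricts to $\alpha_0$ on $N$.

\emph{(b)} If $u$ has degree $1$ and the $\iota_iu$ are constants, then $\alpha(u)\equiv\alpha_0(u)+d(\iota u)$ modulo the $\theta^i$.

\emph{(c)} If the $\iota_i$ commute, then $\alpha$ is the only morphism of dga's that restricts to $\alpha_0$ and satisfies $\iota_Z\alpha=\tilde\alpha\,\iota$.
\end{proposition}

\begin{proof}
The derivation $\nu$ is even, has degree $0$ and commutes with $D$. It raises the weight by one, and the weight is bounded in each degree. So $\exp\nu$ is a finite sum in each degree and is an automorphism of dga's. This gives \emph{(a)}.

For \emph{(b)}, we have $\nu u=d(\iota u)+\iota Du$. Every $1$-form of weight at least $2$ contains a factor $\theta$, and so does $\iota Du$.

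For \emph{(c)}, note that $[\iota_Z,\iota]=[\iota,\iota]=0$ and $[\iota_Z,D]=L_Z$. The Jacobi identity gives $[\iota_Z,\nu]=[L_Z,\iota]=\iota$ and $[\iota,\nu]=0$. Hence $\iota_Z\exp\nu=(\exp\nu)(\iota_Z+\iota)$. Since $\iota_Z$ kills $\cA$, we get $\iota_Z\alpha=\tilde\alpha\iota$. Conversely, any morphism with this property satisfies $L_Z\alpha=\tilde\alpha\nu$ by Cartan's formula. This determines its part of weight $n>0$ from its part of weight $n-1$.
\end{proof}

\begin{corollary}[gauge completion]\label{cor:completion}
Let $\fg=\fh\oplus S\oplus V$ as $H$-modules. Suppose that $\cA$ contains a $\fg$-valued element $\tilde\omega=(\tilde\Gamma,\tp,\te)$ of degree $1$ with
\[
\iota\tilde\omega=\theta,\qquad D\tilde\omega=c(\tilde\omega,\tilde\omega),
\]
where $c$ has coefficients in $\cA^0$. Let $\alpha_0:\cA\to\Omega(U)$ be a morphism of dga's, with $U$ of odd dimension $0$ and $\alpha_0(\te)$ a coframe. Then $\alpha(\tp,\te)$ is a coframe on $U\times\Pi S$. Moreover, $\omega=\alpha(\tilde\omega)$ extends $\alpha_0(\tilde\omega)$ and satisfies $d\omega=\alpha(c)(\omega,\omega)$.
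\end{corollary}

This is immediate from \emph{(a)} and \emph{(b)}. In particular, every algebraic constraint that $c$ obeys in $\cA$ holds on the whole superspace.

In field theory, $\cA$ is the on-shell algebra of jets of fields and ghosts, and $\tilde\omega$ is the sum of the gauge fields and their ghosts. The equation for $D\tilde\omega$ is the standard way of writing the transformation rules \cite{BB,Br}, and $D^2=0$ is their closure. The $\iota_i$ are the derivatives in the supersymmetry ghosts, and $\alpha_0$ is a solution of the field equations.

\subsection{The equivalence}

Let $\cP=(P_0,\alpha_0)$ be a curved pair. Apply Proposition \ref{prop:exp} to $\cA=\cC$, with $\iota_i$ the derivatives in the $S$-components of $\zeta$.

The derivation $\iota$ is $H$-invariant and anticommutes with the $\iota_X$. Hence $\nu$ commutes with $H$ and with the $\iota_X$, and $\alpha$ is a morphism of $H$-dga's. By Proposition \ref{prop:exp}\emph{(b)}, $\alpha(\zeta)$ is a parallelism on $P_0\times\Pi S$. We thus obtain a marked superspace $\Psi(\cP)$, functorially in $\cP$.

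Write $\cP^\epsilon$ for the curved pair that $\Psi(\cP)$ induces on the body $\theta=\epsilon$. It is the \emph{finite supersymmetry transform} of $\cP$.

\begin{theorem}\label{thm:equiv}
Let $\cC$ be any soft Lie superalgebra.

\emph{(a)} Over every $A$, the functors $\Phi$ and $\Psi$ are quasi-inverse equivalences between marked curved superspaces and curved pairs of type $\cC$. For $A=\K$ no marking is needed.

\emph{(b)} The isomorphisms $\Psi(\cP')\to\Psi(\cP)$ of unmarked superspaces correspond bijectively to the pairs $(\epsilon,f)$, where $f:\cP'\to\cP^\epsilon$ is an isomorphism of curved pairs.
\end{theorem}

\begin{proof}
Clearly $\Phi\Psi=\mathrm{id}$. Given a marked superspace, put it in radial gauge by Theorem \ref{thm:split}. Then $\iota_Z\alpha$ and $\tilde\alpha\iota$ are derivations along $\alpha$ that agree on $R$ and on $\zeta$, so they are equal. By Proposition \ref{prop:exp}\emph{(c)}, $\chi$ is an isomorphism from $\Psi\Phi(P,\alpha)$ to $(P,\alpha)$. It is natural because it is unique. This proves \emph{(a)}.

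An isomorphism as in \emph{(b)} takes the body of $\Psi(\cP')$ to a unique graph $\theta=\epsilon$. Now apply \emph{(a)} to that marking.
\end{proof}

\begin{remark}
For an ordinary super Harish-Chandra pair, take $M_0$ to be a point. All the $\cP^\epsilon$ are then isomorphic to $\cP$. So \emph{(b)} identifies the automorphism group of $\Psi(\cP)$ over $A$ with $H(A)\times\Pi S(A)$. This recovers the Lie supergroup in the split form of \cite{Ga}.
\end{remark}

\section{Curvature constraints and component equations}\label{sec:constr}

In this section we describe curved superspaces by finitely many fields and equations. No field theory is given in advance: it is produced from the constraints.

\subsection{Constraints}

Let $\kappa:S\times S\to V$ be any symmetric bilinear map of finite-dimensional vector spaces, and put $k(s)=\frac12\kappa(s,s)$. It defines the \emph{supertranslation algebra} $\fm=S\oplus V$. Let $H$ act on $S$ and $V$ preserving $\kappa$, and put $\fg=\fh\ltimes\fm$. We assume that $\fg$ is a completely reducible $H$-module. All its tensor spaces are then completely reducible too.

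Write a Cartan connection as $\omega=(\Gamma,\psi,e)$, and put $\DD=d+\Gamma$. Its curvature is
\[
K=\big(d\Gamma+\tfrac12[\Gamma,\Gamma],\ \DD\psi,\ \DD e-k(\psi)\big).
\]

Let $(C^\bullet,\partial)$ be the Chevalley--Eilenberg complex of $\fm$ with values in $\fg$. Its elements are $\fg$-valued polynomials in even variables $\psi^i$ and odd variables $e^a$. Assign the numbers $1,2$ to $\psi,e$, and the numbers $0,-1,-2$ to values in $\fh,S,V$. From now on, the \emph{degree} of a cochain is the sum of these numbers. So $\partial$ preserves degrees, and $C^2$ lies in degrees $0,\dots,4$.

The curvature is a $C^2$-valued function on $P$. The Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\psi^iD_iK+e^aD_aK+\partial K+K\circ K=0 .
\end{equation}
Here $D_i,D_a$ belong to the dual frame, and $K\circ K$ is the result of applying to $K$ the derivation $\psi\mapsto K^S$, $e\mapsto K^V$.

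\begin{definition}
A \emph{constraint} is a graded $H$-submodule $W\subseteq C^2$ lying in positive degrees. A \emph{$W$-superspace} is a Cartan connection whose curvature takes values in $W$. We put $W'=\fm^*\cdot W+\partial W+W\circ W\subseteq C^3$.
\end{definition}

\subsection{The spaces of fields and of equations}

Let $\Lambda=\K[\theta^1,\dots,\theta^q]$, with each $\theta^i$ of degree $1$. On $\cK^\bullet=\Lambda\otimes C^\bullet$ consider the operators
\[
\delta=\psi^i\frac{\partial}{\partial\theta^i}+\partial,\qquad
\iota_Z=\theta^i\frac{\partial}{\partial\psi^i}.
\]
Both preserve the total degree, and $\delta^2=0$. Let $\cK^\bullet_\circ$ consist of the elements vanishing at $\theta=\psi=0$, and put $\cK_+=\cK^1_\circ\cap\ker\iota_Z$.

\begin{lemma}\label{lem:koszul}
The map $\delta$ is injective on $\cK^0_\circ$ and on $\cK_+$. Moreover, $\cK^1_\circ=\cK_+\oplus\delta\cK^0_\circ$.
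\end{lemma}

\begin{proof}
On $\cK^\bullet_\circ$, the operator $\iota_Z\delta+\delta\iota_Z$ is the sum of two terms. The first counts the factors $\theta$ and $\psi$, and is invertible. The second raises the order in $\theta$. So the sum is invertible, which gives both injectivity statements. Given $a\in\cK^1_\circ$, there is therefore a unique $b\in\cK^0_\circ$ with $\iota_Z\delta b=\iota_Za$. Then $a-\delta b\in\cK_+$.
\end{proof}

Since $\delta(\Lambda\otimes W)\subseteq\Lambda\otimes W'$, we can define
\[
\cZ=\{z\in\Lambda\otimes(C^2/W):\ \delta z\in\Lambda\otimes W'\}.
\]
The differential $\delta$ induces a map $\bar\delta:\cK^1\to\cZ$.

\begin{definition}
The \emph{space of fields} $\cF$ and the \emph{space of equations} $\cE$ are the parts of positive degree of the kernel and the cokernel of $\bar\delta:\cK_+\to\cZ$.

A \emph{datum} over $A$ consists of a principal $H$-bundle $P_0\to M_0$, with $M_0$ of dimension $\dim V|0$, and of the following fields: a connection $\Gamma_0$, a $V$-valued coframe $e_0$, a gravitino $\psi_0$, and a section $\varphi$ of $P_0\times_H\cF$. The component $\varphi_n$ of degree $n$ has coefficients of parity $n$.
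\end{definition}

We give $\psi_0$ degree $1$, the torsion $T_0$ of $(\Gamma_0,e_0)$ degree $2$, and the curvature $R_0$ of $\Gamma_0$ degree $4$. Each covariant derivative adds $2$ to the degree.

\subsection{The component theorem}

\begin{theorem}\label{thm:comp}
There are equivariant polynomials $E_n$, for $1\le n\le q+4$, in $\psi_0,\varphi,T_0,R_0$ and their covariant derivatives, with the following properties.

\emph{(a)} The polynomial $E_n$ is homogeneous of degree $n$, takes values in $\cE_n$, and does not depend on $A$.

\emph{(b)} Over every $A$, marked $W$-superspaces are equivalent to data satisfying $E_n=0$ for all $n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:split} it suffices to classify the radial $W$-superspaces on $P_0\times\Pi S$ with given restriction $(\Gamma_0,\psi_0,e_0)$ to $P_0$.

\emph{Step 1: a reference connection.} Put $\DD_0=d+\Gamma_0$ and
\[
\lambda=\DD_0\theta,\qquad \bar e=e_0+\tfrac12\kappa(\theta,\lambda).
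\]
Then $(\Gamma_0,\lambda,\bar e)$ is a radial Cartan connection. Every radial connection with the given restriction is uniquely of the form
\[
\omega=(\Gamma_0,\lambda,\bar e)+a(\theta;\lambda,\bar e),\qquad a=\psi_0+a^+ .
\]
Here $a^+$ is an equivariant $\cK_+$-valued function on $P_0$, and $\psi_0$ is viewed in $V^*\otimes S$.

The space $\cK_+$ has no negative degrees. The total degree $0$ part of the curvature is $\delta a_0$. So $a_0=0$ for a $W$-superspace, by Lemma \ref{lem:koszul}. From now on we take $a$ in positive degrees.

\emph{Step 2: the curvature in degree $n$.} For a coefficient function $u$ on $P_0$ we have
\begin{gather*}
\DD_0u=e_0^a\nabla_au,\qquad \DD_0\theta=\lambda,\qquad \DD_0\lambda=R_0\theta,\\
\DD_0\bar e=k(\lambda)+T_0-\tfrac12\kappa(\theta,R_0\theta).
\end{gather*}
Thus $\DD_0$ equals the derivation $\theta\mapsto\lambda$, $\bar e\mapsto k(\lambda)$, plus terms that raise the degree. The terms of the curvature that are quadratic in $a$ involve two positive degrees. Passing from the basis $(\lambda,\bar e)$ to $(\psi,e)$ also adds only terms of higher degree. Hence the degree $n$ part of the curvature, as a $\cK^2$-valued function on $P_0$, is
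\begin{equation}\label{eq:Kn}
K_n=\delta a_n^++P_n .
\end{equation}
Here $P_n$ is a universal homogeneous polynomial in $\psi_0,T_0,R_0,a_1^+,\dots,a_{n-1}^+$ and their covariant derivatives.

\emph{Step 3: the obstruction is a cocycle.} Suppose that $K_l\in\Lambda\otimes W$ for all $l<n$. In \eqref{eq:bianchi}, the operator $\psi^iD_i+e^aD_a$ equals $\psi^i\partial/\partial\theta^i$ plus terms that raise the degree. These terms send $W$-valued functions to $\fm^*\cdot W$-valued ones. Also $(K\circ K)_n$ involves only the $K_l$ with $l<n$. So the degree $n$ part of \eqref{eq:bianchi} gives $\delta K_n\in\Lambda\otimes W'$. In other words, the class $\bar K_n$ of $K_n$ modulo $W$ lies in $\cZ$.

\emph{Step 4: the recursion.} Choose graded $H$-invariant decompositions, in positive degrees,
\[
\cK_+=\cF\oplus\mathcal G,\qquad
\Lambda\otimes(C^2/W)=\bar\delta\mathcal G\oplus\cE\oplus\mathcal N,
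\]
where $\cZ=\bar\delta\mathcal G\oplus\cE$. Given a datum, set $a_n^+=\varphi_n+g_n$. By \eqref{eq:Kn} there is a unique $g_n\in\mathcal G$ for which $\bar K_n$ has no component in $\bar\delta\mathcal G$. Let $E_n$ be the $\cE$-component of the resulting $\bar K_n$. Then \emph{(a)} holds by induction, and $\cK^2$ has no degrees above $q+4$.

If $E_1=\dots=E_n=0$, then Step 3 and induction give $\bar K_1=\dots=\bar K_n=0$. So a solution defines a $W$-superspace.

Conversely, given a radial $W$-superspace, let $\varphi$ be the $\cF$-component of $a^+$. By the uniqueness of the $g_n$, the recursion reproduces $a^+$, and all the $E_n$ vanish. Both constructions commute with local isomorphisms.
\end{proof}

Moving the body of a superspace turns one solution into another. So the system $E=0$ is automatically invariant under local supersymmetry.

Now let $W$ consist of all cochains of positive degree. This constraint says only that the odd distribution $e=0$ has Levi form $\kappa$. Let $\cM$ be the graded $\K[\psi]$-module obtained from $\K[\psi]\otimes V$ by imposing the relations $\kappa(\psi,s)=0$ and $k(\psi)^av=0$, for $s\in S$ and $v\in V$.

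\begin{corollary}\label{cor:tor}
For this constraint, $\cE_n\cong\operatorname{Tor}^{\K[\psi]}_n(\cM,\K)_{n+2}$ for all $n\geq1$. If these spaces vanish, every datum extends to a superspace.
\end{corollary}

\begin{proof}
Write $C^j_l$ for the part of $C^j$ of degree $l$. We have $C^2/W=C^2_0=\K[\psi]_2\otimes V$. Every $3$-cochain of degree at least $2$ lies in $\fm^*\cdot W$. Hence
\[
C^3/W'=C^3_1/\partial C^2_1=\cM_3,\qquad C^2_0/\partial C^1_0=\cM_2 .
\]
In positive degrees, $\cK^1$ is the sum of $\cK^1_\circ$ and a subspace of $V^*\otimes\fg$, which $\delta$ maps into $W$. So Lemma \ref{lem:koszul} gives $\bar\delta\cK_+=\bar\delta\cK^1$ there. Therefore $\cE_n$ is the homology of the Koszul complex
\[
\Lambda^{n+1}\otimes\cM_1\longrightarrow\Lambda^n\otimes\cM_2\longrightarrow\Lambda^{n-1}\otimes\cM_3 .\qedhere
\]
\end{proof}

\subsection{Where the equations stop}

For $s\in S$, let $\partial_s$ be the derivative in $\theta$ along $s$. It anticommutes with $\delta$. In degrees at least $3$ we have $\cK^1=\cK^1_\circ$, so there $\cE=\cZ/\bar\delta\cK^1$. Hence $\partial_s$ induces maps $\cE_{n}\to\cE_{n-1}$ for $n\ge4$.

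\begin{lemma}\label{lem:socle}
Suppose that $\cF$ lies in degrees at most $m$, where $m\ge2$, and let $n\ge m+2$. If an element of $\cE_{n+1}$ is killed by every $\partial_s$, then it is zero.
\end{lemma}

\begin{proof}
Introduce even variables $t^i$, and put $\Delta=t^i\partial/\partial\theta^i$. The Koszul complex $(\K[t]\otimes\Lambda,\Delta)$ is exact except on the constants.

Let $z\in\cZ_{n+1}$ represent the element. Then $\Delta z=\bar\delta a$, with $a$ linear in $t$ and $\cK^1_n$-valued. So $\bar\delta\Delta a=0$. Since $n-1>m$, Lemma \ref{lem:koszul} shows that the kernel of $\bar\delta$ on $\cK^1_{n-1}$ is $\delta\cK^0_{n-1}$. Hence $\Delta a=\delta b$ for some $b$.

Now $\delta\Delta b=0$, and $\delta$ is injective on $\cK^0$ in positive degrees. So $\Delta b=0$, and $b=\Delta c$ for some $c$. Then $\Delta(a+\delta c)=0$, so $a+\delta c=\Delta a'$ with $a'\in\cK^1_{n+1}$.

It follows that $\Delta(z+\bar\delta a')=0$. Thus $z+\bar\delta a'$ does not depend on $\theta$. It has degree $n+1\ge5$, while $C^2$ has no such degree. So it vanishes.
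\end{proof}

\begin{theorem}[rheonomy]\label{thm:stop}
Suppose that $\cF$ lies in degrees at most $m$, where $m\ge2$, and let $n\ge m+2$. Let $\cT\subseteq\cE_n$ be a subspace with the following two properties.

\emph{(a)} For every datum, over any $A$, with $E_1=\dots=E_{n-1}=0$, the function $E_n$ takes values in $\cT$.

\emph{(b)} The only linear map $T:S\to\cT$ with $\partial_sT(s)=0$ for all $s\in S$ is $T=0$.

Then every datum with $E_1=\dots=E_n=0$ extends to a $W$-superspace.
\end{theorem}

Taking $\cT=\cE_n$ gives a criterion of pure linear algebra. Taking $\cT=0$ shows that, from degree $m+2$ on, once one degree brings no new equation, no later degree does.

\begin{proof}
It suffices to show that $E_1=\dots=E_n=0$ implies $E_{n+1}=0$. Indeed, the hypotheses then hold for $n+1$ with $\cT=0$, and we can iterate.

Let $\omega$ be the radial connection that the recursion builds from such a datum. Its curvature modulo $W$ begins in degree $n+1$, with the term $z=E_{n+1}$. Adjoin an odd parameter $\eta$ to $A$, and move the body to $\theta=\eta s$, where $s$ is a local section of $P_0\times_HS$.

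We compute the curvature of $\omega$ in the radial gauge of the new body. By \eqref{eq:chi}, the new Taylor coefficients of a function $u$ are restrictions of antisymmetrized derivatives $D_{i_1}\cdots D_{i_l}u$. In the old radial gauge, $D_i-\partial/\partial\theta^i$ vanishes at $\theta=0$. Hence, if $u$ has order at least $j+1$ in $\theta$, its new coefficients of order less than $j$ vanish. Those of order $j$ are, up to sign, the corresponding coefficients of $\eta\,\partial_su$. Apply this to each graded component of $\bar K$. In the new gauge, $\bar K$ vanishes in degrees less than $n$ and equals $\pm\eta\,\partial_sz$ in degree $n$.

Take the datum induced by $\omega$ on the new body, with $\varphi$ the $\cF$-component of the new $a^+$. By Step 4 above, its recursion reproduces $\omega$ in degrees less than $n$. So its equations $E'_1,\dots,E'_{n-1}$ vanish. By \eqref{eq:Kn}, $E_n'$ is the class of $\pm\eta\,\partial_sz$.

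By \emph{(a)}, at each point the map $T(s)=[\partial_sz]$ takes values in $\cT\otimes A$. Since $\partial_s^2=0$, condition \emph{(b)} gives $T=0$. Lemma \ref{lem:socle} now gives $E_{n+1}=0$.
\end{proof}

\section{The case of eleven dimensions}\label{sec:11}

We finally apply the theory to the supergravity of Cremmer, Julia and Scherk \cite{CJS}. Here $V$ is Lorentzian of dimension $11$, $S$ is the spin module of dimension $32$, $\kappa$ is the Dirac current, and $H$ is the connected spin group. The complex case is identical.

\subsection{Algebraic identities}

We view forms on $V$ as polynomials in the $e^a$, and write $\iota_v$ for contraction with $v$. We use the conventions of \cite{FS2}. For $F\in\Lambda^4V^*$ put
\[
\beta^F_v=\tfrac1{24}(v\cdot F-3F\cdot v),\qquad
\beta_e=e^a\beta^F_{v_a},\qquad
\gamma(s)v=\kappa(\beta^F_vs,s).
\]
Here $v_a$ is a basis of $V$, and $v^a$ will be the dual basis for the metric. The \emph{Clifford trace} of a $2$-form $\rho$ with values in $S$ or $\operatorname{End}S$ is $(\tr\rho)(v)=v^a\cdot\rho(v,v_a)$.

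Let $\cT$ now be the space of maps $V\to\operatorname{End}S$ of the form
\[
v\longmapsto h(v)+v\cdot\mu+3\mu\cdot v,
\]
with $h\in\operatorname{End}V$ symmetric and $\mu\in\Lambda^3V^*$. The map determines $h$ and $\mu$, since they occur in different Clifford degrees. We quote three facts.

\begin{proposition}\label{prop:quoted}
\emph{(a)} \emph{(\cite[Prop.~7]{FS1}, \cite[\S2.2]{FS2})} We have $\gamma(s)\in\so(V)$ and $\gamma(s)s=\beta^F_{k(s)}s$.

\emph{(b)} \emph{(\cite[\S\S2.1--2.2]{GP})} A suitable multiple $\varpi:S\times S\to\Lambda^2V^*$ of the $2$-form bilinear satisfies
\[
\iota_{k(s)}\varpi(s,s)=0,\qquad \iota_{k(s)}F+\varpi(\beta_es,s)=0 .
\]

\emph{(c)} \emph{(\cite[\S2.3]{GP})} Let $R\in\Lambda^2V^*\otimes\so(V)$ satisfy $Re=0$, and let $F_a\in\Lambda^4V^*$ satisfy $e^aF_a=0$. Put
\[
\cR=R-e^a\beta_e^{F_a}+\beta_e\beta_e .
\]
Then $\tr\cR\in\cT$. Its components $h$ and $\mu$ are nonzero multiples of the Einstein and Maxwell expressions of the bosonic theory, evaluated on the curvature $R$, the form $F$ and its derivatives $F_a$.
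\end{proposition}

In \cite{GP}, the second identity of \emph{(b)} is written as the formula for the exterior derivative of the $2$-form of a Killing spinor.

The next two lemmas may be proved over $\C$.

\begin{lemma}\label{lem:prol}
\emph{(a)} Let $Y:S\to\Lambda^jV^*$ be linear, with $1\le j\le10$. If $\iota_{k(s)}Y(s)=0$ for all $s$, or if $k(s)\wedge Y(s)=0$ for all $s$, then $Y=0$.

\emph{(b)} If $T:S\to\cT$ is linear and $T(s)(v)s=0$ for all $s$ and $v$, then $T=0$.
\end{lemma}

\begin{proof}
Write $V=\C u\oplus U\oplus U^*$, with $u$ non-null and $U$ isotropic, so that $S=\Lambda U$. Let $s_0=1+\mathrm{vol}$, as in \cite{Ig}. The summands
\[
\Lambda^2U,\quad \Lambda^2U^*,\quad u\wedge U,\quad u\wedge U^*,\quad \mathfrak{gl}(U)
\]
of $\so(V)$ send $s_0$ onto $\Lambda^2U$, $\Lambda^3U$, $\Lambda^1U$, $\Lambda^4U$ and $\C(1-\mathrm{vol})$ respectively. The first four do so injectively. Hence the orbit of $s_0$ under $H\times\C^\times$ is dense. The vector $k(s_0)$ is $\mathrm{SL}(U)$-invariant, so it is a nonzero multiple of $u$. Also, $v\mapsto vs_0$ is injective, with image $\Lambda^1U\oplus\Lambda^4U\oplus\C(1-\mathrm{vol})$.

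\emph{(a)} The $\mathrm{Spin}(10)$-orbit of $s_0$ spans $S$, because $s_0$ has nonzero components in both half-spin modules. So $\iota_uY=0$, respectively $u\wedge Y=0$, on all of $S$. The same holds for every non-null $u$, and hence $Y=0$.

\emph{(b)} Suppose that $(h(v)+v\mu+3\mu v)s_0=0$ for all $v$. Take $v=v_a$, multiply by $v^a$ and sum. The terms in $\mu$ give $\pm(11-15)\mu$, and those in $h$ give a scalar. So $\mu s_0\in\C s_0$.

It follows that $v\mu s_0$ and $\mu vs_0$ lie in $Vs_0$. So does $(\iota_v\mu)s_0$, which is a multiple of their sum. Hence no $\iota_v\mu$ has a component in $\Lambda^2U$ or $\Lambda^2U^*$, and this forces $u\wedge\mu=0$.

By density, $k(s)\wedge\mu(s)=0$ for all $s$, so $\mu=0$ by \emph{(a)}. Then $h(s)(v)s=0$, which gives $h(s)=0$ on the dense orbit.
\end{proof}

For $\rho\in\Lambda^2V^*\otimes S$ and $s\in S$, define $f=f(s;\rho)\in\Lambda^4V^*$, $j=j(s;\rho)\in V^*\otimes\so(V)$ and $X(s;\rho)\in V^*\otimes S$ by
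\[
f=-\varpi(\rho,s),\qquad je=\kappa(\rho,s),\qquad
X(s;\rho)=-\iota_{k(s)}\rho+\beta^f_es-js .
\]
The middle equation has a unique solution, by the usual formula for the Levi-Civita connection. When $\rho$ has odd coefficients, we extend these maps linearly, with the coefficients written on the left.

\begin{lemma}\label{lem:X}
If $\tr\rho=0$, then $X(s;\rho)=0$ for all $s$.
\end{lemma}

\begin{proof}
Fix a nonzero null covector $p$, viewed as a linear polynomial in $e$. Let $B_p$ be the space of pairs $(R,F)$ that are the linearized curvatures of transverse traceless gravitons and transverse $3$-forms of momentum $p$. It has dimension $44+84=128$. Its elements satisfy $pR=0$, $pF=0$ and $Re=0$.

Let $F_p$ be the space of $\rho=p\chi$, with $\chi\in V^*\otimes S$ and $\tr\rho=0$. Choose a null vector $w$ with $p(w)=1$, and normalize $\chi(w)=0$. The trace condition then says that $\chi$ is transverse, has values in the $16$-dimensional kernel of $p$, and satisfies $v^a\chi(v_a)=0$. So $\dim F_p=9\cdot16-16=128$.

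Fix $s$ with $p(k)\neq0$, where $k=k(s)$. To $(R,F)\in B_p$ we attach $\rho=(p\beta_e-R)s$. This lies in $F_p$, by the linear part of Proposition \ref{prop:quoted}\emph{(c)}.

The identity $Re=0$ gives $\varpi(Rs,s)=0$ and $\kappa(Rs,s)=Rk=-(\iota_kR)e$. Together with Proposition \ref{prop:quoted}\emph{(a)} and \emph{(b)}, this yields
\[
f=p\,\iota_kF=p(k)F,\qquad j=p\gamma(s)+\iota_kR .
\]
Moreover, $\iota_k\rho=p(k)\beta_es-p\beta_ks-(\iota_kR)s$. Therefore
\[
X(s;\rho)=p\big(\beta_ks-\gamma(s)s\big)=0 .
\]

If $\rho=0$, these formulas give $F=0$ and $\iota_kR=0$. Then $p(k)R=p\,\iota_kR=0$. So the map $B_p\to F_p$ is injective, hence bijective. Thus $X(s;\cdot)$ vanishes on $F_p$ for a dense set of $s$, and so for all $s$. The lemma follows because $X$ is equivariant and the traceless part of $\Lambda^2V^*\otimes S$ is irreducible.
\end{proof}

\subsection{Superspaces and solutions}

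An \emph{eleven-dimensional superspace} is a Cartan connection for which there are functions $F,\rho,R$ such that
\begin{align}
\DD e&=k(\psi),\label{eq:e}\\
\DD\psi&=\beta_e\psi+\rho,\label{eq:psi}\\
d\Gamma+\Gamma\Gamma&=\gamma(\psi)+j(\psi;\rho)+R .\label{eq:G}
\end{align}
This is a constraint $W$ in the sense of Section \ref{sec:constr}, with $F,\rho,R$ in degrees $2,3,4$. Put $G=F+\frac12\varpi(\psi,\psi)$, a $4$-form.

On a manifold of dimension $11|0$ over $A$, consider fields $(\Gamma,\psi,e,F)$ with $e$ a coframe, satisfying \eqref{eq:e}. Define $\rho$ and $R$ by \eqref{eq:psi} and \eqref{eq:G}. Define $F_a$ by $\DD F=e^aF_a+f(\psi;\rho)$, where $\DD F$ denotes the covariant derivative of the coefficients of $F$. We call these fields a \emph{solution} if
\[
dG=0,\qquad \tr\rho=0,\qquad \tr\cR=0 .
\]
These are the field equations in supercovariant form. For $A=\K$, they are the condition $dF=0$ and the bosonic Einstein and Maxwell equations.

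\begin{theorem}\label{thm:11}
Over every $A$, restriction to the body is an equivalence between marked eleven-dimensional superspaces and solutions.
\end{theorem}

We first build the algebra to which Corollary \ref{cor:completion} will apply.

Let $\cJ$ be the algebra of polynomials in the jets of fields $e$, $\psi$ and a $3$-form $C$ on $\K^{11}$, with $\det e$ inverted. Define $\Gamma,\rho,R,F$ over $\cJ$ by \eqref{eq:e}--\eqref{eq:G} and $dC=G$. Obtain $\cA$ by freely adjoining the $dx^\mu$ and the jets of ghosts. The ghosts complete the fields to total forms
\[
\te=e+\xi,\qquad \tp=\psi+\epsilon,\qquad \tilde\Gamma=\Gamma+\ell,\qquad
\tilde C=C+C_1+C_2+C_3 .
\]
Here $\xi,\epsilon,\ell$ have ghost number $1$, and $C_r$ is a $(3-r)$-form of ghost number $r$.

We define an odd derivation $\sigma$ of ghost number $1$ that commutes with the total derivatives and kills the $dx^\mu$. Put $D=d+\sigma$, and from now on $\DD=D+\tilde\Gamma$. We require that \eqref{eq:e}, \eqref{eq:psi} and $D\tilde C=\tilde G$ hold for the total forms. We also require the part of ghost number $2$ of \eqref{eq:G}. These conditions define $\sigma$ on each generator exactly once. Note that $D^2=\sigma^2$ raises the ghost number by $2$.

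Put $\tau=\tr\rho$ and $T=\tr\cR$. Let $I_1$ be the ideal of $\cA$ generated by the jets of $\tau$, and let $I$ be generated by the jets of $\tau$ and $T$.

\begin{proposition}\label{prop:brst}
Equation \eqref{eq:G} holds for the total forms, $DI\subseteq I$, and $D^2=0$ on $\cA/I$.
\end{proposition}

\begin{proof}
\emph{Step 1: the coframe.} Let $\Xi$ be the left side minus the right side of \eqref{eq:G} for the total forms. It is a $1$-form of ghost number $1$. Apply $\DD$ to \eqref{eq:e} and use the definitions of $\gamma$ and $j$. We get
\[
\sigma^2\te+(R+\Xi)\te=0 .
\]
Ghost number $0$ gives the algebraic identity $Re=0$, so $R\te=0$ as well. Ghost number $1$ then gives $\Xi e=0$, whence $\Xi=0$. Therefore $\sigma^2\te=0$.

\emph{Step 2: the $3$-form.} By Proposition \ref{prop:quoted}\emph{(b)},
\begin{equation}\label{eq:dG}
\sigma^2\tilde C=D\tilde G=\big(\DD F-f(\tp;\rho)\big)(\te).
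\end{equation}
The bracket has total degree $1$, so it equals $\te^aF_a+Y$, where $Y$ is a $0$-form of ghost number $1$. Ghost number $0$ in \eqref{eq:dG} gives the algebraic identity $e^aF_a=0$. Ghost number $1$ then gives $Y=0$. So $\sigma^2\tilde C=0$. By Proposition \ref{prop:quoted}\emph{(c)}, $T$ takes values in $\cT$.

\emph{Step 3: the gravitino.} Apply $\DD$ to \eqref{eq:psi}. The terms cubic in $\tp$ cancel by Proposition \ref{prop:quoted}\emph{(a)}. Using Steps 1 and 2, we are left with
\begin{equation}\label{eq:dpsi}
\sigma^2\tp=\big(\DD\rho-\cR\tp\big)(\te)-\beta_{\te}\,\rho(\te)+X(\tp;\rho)(\te).
\end{equation}
The last term lies in $I_1$, by Lemma \ref{lem:X}. Write $\DD\rho-\cR\tp=\te^a\rho_a+Y'$ as in Step 2. Modulo $I_1$, ghost number $0$ shows that the terms cubic in $\te$ cancel. Ghost number $1$ then gives $Y'\equiv0$. So $\sigma^2\tp\in I_1$. Since $\sigma^2$ is a derivation commuting with total derivatives, $\sigma^2\cJ\subseteq I_1$.

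\emph{Step 4: invariance of the equations.} Taking the Clifford trace in Step 3 gives $\DD\tau\equiv\te^a\tr\rho_a+T\tp$ modulo $I_1$. Write $\psi=e^a\psi_a$. Ghost number $0$ gives $\tr\rho_a\equiv-T\psi_a$, and ghost number $1$ then gives
\[
\sigma\tau\equiv T\epsilon'\pmod{I_1},\qquad \epsilon'=\epsilon-\xi^a\psi_a .
\]
Hence $\sigma I_1\subseteq I$. Apply $\sigma$ again. Since $\sigma^2\tau\in I_1$, we get $(\sigma T)\epsilon'\in I$.

The algebra $\cA/I$ is free over $\cJ/I$ on the $dx^\mu$ and the ghost jets, and we may use $\epsilon'$ as a generator in place of $\epsilon$. The element $\sigma T$ is $\cT$-valued and linear in these jets. In $\cA/I$, its coefficient at any generator other than $\epsilon'$ annihilates the free spinor $\epsilon'$, and so is zero. Its part linear in $\epsilon'$ is zero by Lemma \ref{lem:prol}\emph{(b)}. Thus $\sigma T\in I$, and $I$ is stable under $D$.

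\emph{Step 5: the last ghost.} Modulo $I$, the derivation $\sigma^2$ kills $\te$, $\tp$, $\tilde C$ and $\Gamma$. Applying it to \eqref{eq:e} gives $(\sigma^2\ell)\te\equiv0$. So $\sigma^2\ell\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:11}]
\emph{Local existence.} Given a solution, choose a chart $U$ on which the bundle is trivial and $G=dC$. Evaluating the jets and sending the ghosts to zero gives a morphism of dga's $\cA/I\to\Omega(U)$. Apply Corollary \ref{cor:completion} with $\iota_i=\partial/\partial\epsilon^i$. We obtain a superspace on $U\times\Pi S$ that satisfies \eqref{eq:e}--\eqref{eq:G} and restricts to the given solution.

\emph{Uniqueness.} Suppose that two radial superspaces restrict to the same $(\Gamma,\psi,e,F)$. Let $a\in\cK_+$ be the part of lowest degree of their difference. By \eqref{eq:Kn}, $w=\delta a$ lies in $\Lambda\otimes W$. Write $F',\rho',R'$ for its components. They vanish at $\theta=0$: the first by hypothesis, and the others because $\delta a\in\cK^2_\circ$.

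We now use three components of $\delta w=0$. The $\fh$-valued $\psi e^2$ component says that $R'$ is independent of $\theta$, so $R'=0$. The $S$-valued $\psi e^2$ component then gives $\rho'=0$ in the same way. The $S$-valued $\psi^2e$ component now reads $\beta_e^{Y(\psi)}\psi=0$, with $Y(\psi)=\psi^i\partial F'/\partial\theta^i$. By Proposition \ref{prop:quoted}\emph{(b)}, $\iota_{k(\psi)}Y(\psi)=0$. So $F'=0$ by Lemma \ref{lem:prol}\emph{(a)}. Hence $w=0$, and $a=0$ by Lemma \ref{lem:koszul}.

The local superspaces, put in radial gauge, therefore glue on $P_0\times\Pi S$. By Theorem \ref{thm:split}, morphisms of solutions extend uniquely.

\emph{The body of a superspace is a solution.} This direction is classical. We quote from \cite{CF,BH,Ho} that the Bianchi identities of \eqref{eq:e}--\eqref{eq:G} force $\tr\rho=0$, and deduce the rest.

As in \eqref{eq:dG}, we have $dG=e^aF_a+Y(\psi)$, with $Y$ linear in $\psi$. The $\psi^3e^3$ component of $d^2G=0$ is $\iota_{k(\psi)}Y(\psi)=0$, so $Y=0$. The $\psi^2e^4$ component is then $\iota_{k(\psi)}(e^aF_a)=0$, so $dG=0$. Finally, the $\psi e^2$ component of the Bianchi identity \eqref{eq:dpsi} says that $\psi^iD_i\rho=\cR\psi$. Its trace gives $\tr\cR=0$.
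\end{proof}

\subsection{Classical solutions and their symmetries}

\begin{corollary}
Every Lorentzian spin $11$-manifold with a closed $4$-form solving the bosonic field equations is the body of a unique eleven-dimensional superspace. The even infinitesimal automorphisms of this superspace are the Killing fields preserving $F$. The odd ones are the Killing spinors, that is, the solutions of $\nabla\epsilon=\beta_e\epsilon$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:11} for $A=\K$. The second is the same theorem for the even dual numbers, over which the body is still unique.

For the third, take $A=\K[\eta]$ with $\eta$ odd. In radial gauge, Cartan's formula and \eqref{eq:psi} give $\psi=\nabla\theta-\beta_e\theta$ to first order in $\theta$. So the body $\theta=\eta\epsilon$ carries the gravitino $\pm\eta(\nabla\epsilon-\beta_e\epsilon)$. By parity, it carries the same $e$, $\Gamma$ and $F$ as before.

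An automorphism that is the identity modulo $\eta$ moves the body to such a graph. It induces the identity of $P_0$, which has no odd vector fields. By Theorem \ref{thm:11}, it exists, and is then unique, exactly when this gravitino vanishes.
\end{proof}

These are the two parts of the Killing superalgebra of \cite{FMP}.

\end{document}
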